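\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand\qedsymbol{\bfseries QED}

\title{The Le Chatelier principle in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract:} I study how an economy with strategic complementarities responds to shocks when its agents are forward-looking and adjustment is costly. Costs are unrestricted, except that smaller adjustments cost no more than larger ones. There may then be many equilibria, and dynamic best replies need not be monotone. Nonetheless, a single static condition, Hicks's perfect stability, is necessary and sufficient for every equilibrium to converge, whatever the costs. In aggregative and network economies, it is also necessary and sufficient for the strong Le Chatelier principle: after a positive shock, in every equilibrium, every action rises monotonically and never passes its new frictionless level. The principle extends to shocks of any time profile in network economies, and to arbitrary stochastic shocks and information structures in linear ones. I give applications to investment and to pricing in production networks.
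\end{quote}

\section{Introduction}

Adjustment costs matter to economists largely because of what they do in equilibrium. Sticky prices propagate monetary shocks because each firm's best price depends on the prices of its competitors and suppliers.\footnote{E.g.\ Ball and Romer (1991); Alvarez, Lippi and Souganidis (2023).} The timing of investment matters because each firm's demand depends on what other firms do.\footnote{E.g.\ Cooper and John (1988).} Two principles from Samuelson (1947) shape how such economies are expected to behave. The \emph{correspondence principle} links comparative statics to the stability of the adjustment process. The \emph{Le Chatelier principle} says that frictions damp the response to a shock, so that the response builds up over time.

Dekel, Quah and Sinander (2025), henceforth DQS, establish the Le Chatelier principle for a single forward-looking agent under remarkably weak assumptions on her adjustment costs. For interacting agents, no theory of comparable generality is available, as far as I know. The equilibrium Le Chatelier principles of Samuelson (1960), Milgrom (2006) and Alexandrov and Bedre-Defolie (2017) are static: they compare outcomes with and without some actions held fixed. The stability theory of Metzler (1945), Milgrom and Roberts (1990) and Echenique (2002) concerns agents who follow adaptive rules. In this paper, I establish both principles for economies of forward-looking agents with arbitrary monotone adjustment costs, and identify the condition on which they depend.

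The difficulty is that nonconvex costs destroy complementarity. A firm that expects higher prices later may put off raising its own price, so as to pay a fixed cost only once.\footnote{Let the flow loss be the squared distance to a target, the fixed cost $2$, the discount factor $0.9$ and the initial action $0$. The optimal first action is $1$ if the targets are $(1,1,1,\dots)$, but $0$ if they are $(1,10,10,\dots)$.} The lattice methods used for dynamic games by Oyama, Takahashi and Hofbauer (2008), Adlakha and Johari (2013) and Dianetti, Ferrari, Fischer and Nendel (2023) need monotone best replies, so they do not apply. Fixed costs can also produce many equilibria where the frictionless economy has one (Ball and Romer, 1991). A single-agent theorem says at most that rising actions are a best reply to rising actions. It leaves open whether there are equilibria in which some agents overshoot and retreat because they expect others to do so.

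The setting is the following. There may be finitely or infinitely many agents. Each has a flow payoff that is single-peaked in her own action. Its peak, her \emph{target}, increases with the actions of others and with a parameter. Adjustment costs may differ across agents and dates, and need only be \emph{monotone} in the sense of DQS. The frictionless economy is \emph{perfectly stable} if its equilibrium is unique whichever agents are held fixed. This is a global form of the condition proposed by Hicks (1939).

Theorem~\ref{thm:corr} is a correspondence principle. In a perfectly stable economy, every equilibrium path converges if the parameters do. After a positive shock, every equilibrium path stays between the old and new frictionless equilibria.

Theorem~\ref{thm:strong}, the main result, is the strong Le Chatelier principle. It covers \emph{aggregative} economies, in which agents respond to a common index of activity, and \emph{network} economies, in which each responds, possibly nonlinearly, to her own weighted sums of actions. If such an economy is perfectly stable, then after a positive shock, sudden or gradual,
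\[
x_0\le x_1\le x_2\le\cdots\le\bar x
\]
in \emph{every} equilibrium, where $x_t$ is the profile of actions at date $t$ and $\bar x$ is the new frictionless equilibrium. The proof rests on one observation: an agent's action falls only if her target falls across a range at least as wide. The falls of different agents occur at different dates, but I show that they can be assembled into two distinct equilibria of a single frictionless economy.

The same idea yields a Le Chatelier principle for shocks that are not monotone at all. In a network economy, each agent's largest peak-to-trough fall is bounded by a frictionless response to the largest peak-to-trough falls of the parameters (Theorem~\ref{thm:arb}).

I then allow shocks and costs to be random and to be learned over time, with private information and sunspots. Perfect stability still implies convergence (Theorem~\ref{thm:as}). In linear economies hit by recurrent shocks, every action is less dispersed than its frictionless counterpart, by every convex measure of distance from the starting point (Theorem~\ref{thm:convex}).

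Perfect stability is necessary for convergence and for monotonicity (Theorem~\ref{thm:nec}), so in aggregative and network economies Samuelson's two principles are equivalent. Moreover, essentially any finite path allowed by Theorem~\ref{thm:strong} arises for some monotone costs (Proposition~\ref{prop:all}).

Two limits of scope should be noted. Unlike DQS, I assume single-peaked payoffs, so my results do not contain theirs. And agents take the behavior of others as given, as in competitive and mean-field models. The principle can fail when they do not (Example~\ref{ex:commit}).

Section~\ref{sec:setting} sets out the model. Sections~\ref{sec:corr} and~\ref{sec:lc} establish the two principles, section~\ref{sec:arb} treats arbitrary shocks, and section~\ref{sec:unc} treats uncertainty. Section~\ref{sec:nec} gives the converses. Proofs not given in the text are in the appendix.

\section{Setting}\label{sec:setting}

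The agents form a measurable space $I$. Each chooses an action from a compact interval $L\subseteq\R$. An \emph{action profile} is a measurable map $x:I\to L$, and a \emph{parameter profile} is a measurable map $\theta:I\to\R^k$. Inequalities, suprema and limits of profiles are taken agent by agent and coordinate by coordinate. ``Increasing'' is meant weakly.

\subsection{Assumptions on payoffs}

Agent $i$ earns $F_i(a,x,\theta_i)$ from action $a\in L$ when the prevailing profile is $x$. This payoff is bounded when $\theta_i$ ranges over a bounded set. It is continuous in $a$, strictly increasing up to a \emph{target} $b_i(x,\theta_i)\in L$, and strictly decreasing thereafter. The map $i\mapsto b_i(x,\theta_i)$ is measurable for all profiles $x$ and $\theta$, and each $b_i$ is continuous along convergent sequences.

I assume \emph{strategic complementarity}: each target $b_i$ is increasing in $(x,\theta_i)$. The single-crossing property of Milgrom and Shannon (1994) is sufficient for this.

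A few results use a cardinal condition. Payoffs are \emph{regular} if, for each agent $i$ and uniformly over all $x$ and over $\theta_i$ in any bounded set,
\begin{itemize}
\item $F_i(\cdot,x,\theta_i)$ is Lipschitz with some constant $M$, and
\item for each $\gamma>0$ there is a $\kappa>0$ such that $F_i(\cdot,x,\theta_i)$ has slope at least $\kappa$ to the left of $b_i(x,\theta_i)-\gamma$, and slope at most $-\kappa$ to the right of $b_i(x,\theta_i)+\gamma$.
\end{itemize}
Payoffs that are uniformly Lipschitz and uniformly strongly concave in $a$ are regular.

\subsection{Frictions and equilibrium}

At date $t\ge1$, agent $i$ pays $C_{it}(\varepsilon)\in[0,\infty]$ to change her action by $\varepsilon$, where $C_{it}(0)=0$. Each cost function is \emph{monotone}:
\[
C_{it}(\varepsilon')\le C_{it}(\varepsilon)\quad\text{whenever $\varepsilon'$ lies between $0$ and $\varepsilon$.}
\]
This allows fixed, convex and concave costs, irreversibility, speed limits and staggered contracts. The agent discounts with weights $\delta_{it}>0$ satisfying $\sum_t\delta_{it}<\infty$. I refer to the costs and weights together as \emph{frictions}.

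An initial profile $x_0$ and a parameter path $(\theta_t)$ are given, with $(\theta_{it})_t$ bounded for each $i$. An \emph{equilibrium path} is a sequence $(x_t)$ of action profiles such that, for every $i$, the sequence $(x_{it})_{t\ge1}$ maximizes
\begin{equation}\label{eq:obj}
\sum_{t=1}^\infty\delta_{it}\bigl[F_i(a_t,x_t,\theta_{it})-C_{it}(a_t-a_{t-1})\bigr]
\end{equation}
over sequences $(a_t)_{t\ge1}$ in $L$, where $a_0=x_{i0}$. This is perfect-foresight equilibrium or, in a finite game, open-loop Nash equilibrium. Write $b_{it}=b_i(x_t,\theta_{it})$.

The theorems below apply to all equilibrium paths. With finitely many agents I make no claim that one exists. In large anonymous economies, one does.

\begin{proposition}\label{prop:exist}
Let $I=\{1,\dots,N\}\times[0,1]$, and let agents of the same type $n\le N$ share their payoff, parameters, frictions and initial action. Suppose that costs are lower semicontinuous, and that payoffs depend on $x$ only through the $N$ distributions of actions, and are jointly continuous in the own action and these distributions (in the weak topology). Then an equilibrium path exists.
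\end{proposition}

\begin{remark}
An agent who controls several variables can be treated as several agents, provided her payoff satisfies the assumptions above in each variable. Her cost need not be separable. If it is monotone in each coordinate, as in DQS, then fixing the paths of her other variables leaves a problem of the form~\eqref{eq:obj}, up to a constant.
\end{remark}

\subsection{Perfect stability}

Let $J\subseteq I$ be a measurable set of \emph{pegged} agents. A profile $x$ is a \emph{$J$-equilibrium at $\theta$} if $x_i=b_i(x,\theta_i)$ for all $i\notin J$. A \emph{frictionless equilibrium} is a $\varnothing$-equilibrium.

The economy is \emph{perfectly stable} if, for every $J$ and every parameter profile $\theta$, any two $J$-equilibria at $\theta$ that agree on $J$ are equal. The definition does not involve frictions.

Perfect stability holds if $x\mapsto(b_i(x,\theta_i))_{i\in I}$ is a contraction in the supremum norm, which is the familiar dominant-diagonal condition. With finitely many agents and smooth targets, it holds under Hicks's condition that all principal minors of $\Id-\partial b/\partial x$ be positive everywhere. This is because a differentiable map on a rectangle is injective if all principal minors of its Jacobian are positive (Gale and Nikaido, 1965).

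A path \emph{starts at rest} if, for some $J$ and some initial parameter profile $\theta_0$, the profile $x_0$ is a $J$-equilibrium at $\theta_0$ and the agents in $J$ can never adjust. The leading case is $J=\varnothing$.

\section{The correspondence principle}\label{sec:corr}

Hicks's condition was criticized for not being derived from any dynamics (Samuelson, 1947). Metzler (1945) showed that under gross substitutes it characterizes the local stability of t\^atonnement. The first theorem gives it a global role in an economy of optimizing agents.

\begin{theorem}[correspondence principle]\label{thm:corr}
Let the economy be perfectly stable, and let $(x_t)$ be any equilibrium path, for any frictions.
\begin{enumerate}[label=(\alph*)]
\item If $(\theta_t)$ converges, then so does $(x_t)$.
\item If the path starts at rest and $\theta_0\le\theta_t\le\bar\theta$ for all $t$, then $x_0\le x_t\le\bar x$ for all $t$, where $\bar x$ is the $J$-equilibrium at $\bar\theta$ that agrees with $x_0$ on $J$.
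\end{enumerate}
\end{theorem}

The proof uses two lemmata, one dynamic and one static.

\subsection{Actions fall only if targets do}

Call $\varphi:\R\to\R$ a \emph{compression} if it is increasing and $1$-Lipschitz. Then $\varphi(a')-\varphi(a)$ lies between $0$ and $a'-a$. So applying a compression to two consecutive actions cannot raise the cost of moving between them.

For a bounded sequence $(a_t)_{t\ge0}$, let
\[
D(a)=\sup_{0\le s\le t}(a_s-a_t)
\]
denote its \emph{largest fall}. It is zero exactly when the sequence is increasing.

\begin{lemma}\label{lem:fall}
Let $(a_t)$ maximize~\eqref{eq:obj}, let $b_t$ be the agent's target at date $t\ge1$, and set $b_0=a_0$.
\begin{enumerate}[label=(\roman*)]
\item For $0\le\tau<t$,
\[
\min\Bigl\{a_\tau,\inf_{v>\tau}b_v\Bigr\}\le a_t\le\max\Bigl\{a_\tau,\sup_{v>\tau}b_v\Bigr\}.
\]
\item Suppose that $a_s>a_t$ for some $s<t$, where $t=\infty$ is allowed if the actions converge to a limit $a_\infty$. Let $\tau$ be the last date in $[s,t)$ with $a_\tau\ge a_s$. Then
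\[
a_s\le\max_{0\le u\le\tau}b_u\qquad\text{and}\qquad a_t\ge\inf_{v>\tau}b_v .
\]
\end{enumerate}
In particular, $D(a)\le D(b)$.
\end{lemma}

Part (i) adapts the truncation argument behind Theorem~3 of DQS. Part (ii) adds a truncation of the past. Together they show that the target is high \emph{before} it is low.

\begin{proof}
Never adjusting is feasible, so the optimal path has finite total cost.

For (i), let $c=\max\{a_\tau,\sup_{v>\tau}b_v\}$. Apply the compression $a\mapsto\min\{a,c\}$ at all dates $v\ge\tau$. This leaves $a_\tau$ unchanged, so no cost rises. The flow payoff strictly rises at each date $v>\tau$ with $a_v>c$, since $c\ge b_v$, and is otherwise unchanged. By optimality there is no such date. The lower bound is symmetric.

For (ii), note that $\tau$ is finite and $a_{\tau+1}<a_s\le a_\tau$. Let
\[
c=\max\{a_{\tau+1},b_0,b_1,\dots,b_\tau\},
\]
and apply $a\mapsto\min\{a,c\}$ at dates $0,\dots,\tau+1$. This leaves $a_0=b_0$ and $a_{\tau+1}$ unchanged, so no cost rises. The flow payoff strictly rises wherever the action changes. Hence nothing changes, and $a_\tau\le c$. As $a_{\tau+1}<a_\tau$, this gives $a_s\le a_\tau\le\max_{u\le\tau}b_u$. The lower bound in (i) also holds in the limit $t=\infty$, and it gives the second inequality because $a_t<a_\tau$.
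\end{proof}

\begin{remark}\label{rem:calvo}
The proofs of Theorems~\ref{thm:corr}--\ref{thm:arb} use optimality only through Lemma~\ref{lem:fall}. With strictly concave payoffs, the lemma also holds when adjustment opportunities arrive at random, as in Calvo (1983); see appendix~\ref{app:calvo}. Those theorems therefore cover large economies in which some or all agents are of this kind.
\end{remark}

\subsection{A comparison lemma}

Fix $J$ and $\theta$, and consider the map that replaces $x_i$ by $b_i(x,\theta_i)$ for each $i\notin J$. It is increasing and continuous. Iterating it, as in Topkis (1979), gives the following fact.
\begin{quote}
$(\ast)$\; If $y_i\ge b_i(y,\theta_i)$ for all $i\notin J$, then some $J$-equilibrium at $\theta$ lies below $y$ and agrees with $y$ on $J$. The same holds with the inequality reversed and ``above'' in place of ``below.''
\end{quote}
In particular, a $J$-equilibrium exists for any pegged actions. The next lemma is a form of the inverse monotonicity of $M$-functions (Rheinboldt, 1970).

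\begin{lemma}\label{lem:comp}
Let the economy be perfectly stable. Let $y,z$ be action profiles and $\theta$ a parameter profile such that
\[
z_i\le b_i(z,\theta_i)\quad\text{and}\quad y_i\ge b_i(y,\theta_i)\qquad\text{whenever }z_i>y_i .
\]
Then $z\le y$.
\end{lemma}

\begin{proof}
Let $J=\{i:z_i\le y_i\}$ and $w=\max\{y,z\}$. Then $w=y$ on $J$, and $w_i=z_i\le b_i(w,\theta_i)$ off $J$. By $(\ast)$, there are $J$-equilibria $x'\ge w$ and $x''\le y$ that agree on $J$. They are equal, so $z\le w\le y$.
\end{proof}

\subsection{Convergence and bounds}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
For (a), let $z=\limsup x_t$, $y=\liminf x_t$ and $\theta_\infty=\lim\theta_t$. By monotonicity and continuity of targets,
\begin{equation}\label{eq:limsup}
\limsup_t b_{it}\le\lim_{\tau\to\infty}b_i\Bigl(\sup_{v>\tau}x_v,\sup_{v>\tau}\theta_{iv}\Bigr)=b_i(z,\theta_{i\infty}),
\end{equation}
and likewise $\liminf_t b_{it}\ge b_i(y,\theta_{i\infty})$. Lemma~\ref{lem:fall}(i) gives $z_i\le\max\{x_{i\tau},\sup_{v>\tau}b_{iv}\}$ for every $\tau$. Letting $\tau\to\infty$ along dates at which $x_{i\tau}\to y_i$, we get $z_i\le\max\{y_i,b_i(z,\theta_{i\infty})\}$. Symmetrically, $y_i\ge\min\{z_i,b_i(y,\theta_{i\infty})\}$. So Lemma~\ref{lem:comp} applies, and $z\le y$.

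For (b), let $z=\sup_{t\ge0}x_t$. If $z_i>\bar x_i$, then $i\notin J$, so $x_{i0}=b_{i0}$. All of $b_{i0},b_{i1},\dots$ are at most $b_i(z,\bar\theta_i)$, so $z_i\le b_i(z,\bar\theta_i)$ by Lemma~\ref{lem:fall}(i) with $\tau=0$. Lemma~\ref{lem:comp} with $y=\bar x$ yields $z\le\bar x$. In the same way, $y=\inf_{t\ge0}x_t$ satisfies $y_i\ge b_i(y,\theta_{i0})$ off $J$, and Lemma~\ref{lem:comp} with $z=x_0$ yields $x_0\le y$.
\end{proof}

With fixed costs, adjustment may stop short of the frictionless equilibrium. It does not if small adjustments are cheap.

\begin{corollary}\label{cor:limit}
Let the economy be perfectly stable, with regular payoffs. Suppose that $\theta_t\to\theta_\infty$, and that $C_{it}=C_i$ for all $t$, where $C_i(\varepsilon)/|\varepsilon|\to0$ as $\varepsilon\to0$. Then every equilibrium path, from any initial profile, converges to the frictionless equilibrium at $\theta_\infty$.
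\end{corollary}

\section{The Le Chatelier principle}\label{sec:lc}

Theorem~\ref{thm:corr} does not exclude damped oscillations. I now exclude them in two classes of economies.

The economy is \emph{aggregative} if
\[
b_i(x,\theta_i)=r_i(A(x),\theta_i),
\]
where the real-valued aggregate $A$ is increasing and continuous along convergent sequences, and each $r_i$ is increasing. The aggregate need not be a sum, and agents may differ arbitrarily.

It is a \emph{network economy} if
\[
b_i(x,\theta_i)=f_i(G_ix+\theta_i),\qquad\text{where }G_ix=\Bigl(\int x\,\mathrm dg_i^1,\dots,\int x\,\mathrm dg_i^k\Bigr).
\]
Here the $g_i^\ell$ are finite nonnegative measures on $I$, the function $f_i:\R^k\to L$ is increasing and continuous, and all of these depend measurably on $i$.

\begin{example}\label{ex:wedge}
The case $k=1$ is the usual nonlinear network game (see Acemoglu, Ozdaglar and Tahbaz-Salehi, 2016). Larger $k$ accommodates any pattern of interaction among finitely many agents. Given arbitrary targets $b_i(x,\theta_i)$, extend them to $x\in\R^I$ by projecting onto $L^I$, and introduce \emph{wedges} $w_i\in\R^I$, so that $i$'s target becomes $b_i(x+w_i,\theta_i)$. If actions are log prices, $w_{ij}$ is a tax on $i$'s purchases from $j$. The result is a network economy with parameters $(w_i,\theta_i)$. It is perfectly stable if the original targets form a contraction in the supremum norm. So the next theorem applies to every such game.
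\end{example}

\begin{theorem}[strong Le Chatelier principle]\label{thm:strong}
Consider a perfectly stable economy that is either aggregative or a network economy. Let $(x_t)$ be any equilibrium path that starts at rest, for any frictions. If $\theta_0\le\theta_1\le\theta_2\le\cdots\le\bar\theta$, then
\[
x_0\le x_1\le x_2\le\cdots\le\bar x,
\]
where $\bar x$ is the $J$-equilibrium at $\bar\theta$ that agrees with $x_0$ on $J$.
\end{theorem}

Thus the response of every agent grows with the horizon. Frictions and equilibrium selection determine when agents move and how far, but never in which direction. In particular, an anticipated shock cannot set off a boom that is later partly reversed.

\begin{proof}
The upper bound is Theorem~\ref{thm:corr}(b). For network economies, monotonicity follows from Theorem~\ref{thm:arb} below. Suppose, then, that the economy is aggregative.

By Theorem~\ref{thm:corr}(a), $x_t$ converges to some $x_\infty$, so $X_t=A(x_t)$ converges to $X_\infty=A(x_\infty)$. Hence $X_s-X_t$ attains a maximum on the compact set $\{(s,t):0\le s\le t\le\infty\}$. Fix a maximizer $(s,t)$, and suppose that $X_s>X_t$, so that $s<t$. By maximality,
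\begin{equation}\label{eq:peak}
X_u\le X_s\ \text{ for all }u\le t,\qquad\text{and}\qquad X_v\ge X_t\ \text{ for all }v\ge s .
\end{equation}

Consider an agent with $x_{is}>x_{it}$. She is not pegged, so $x_{i0}=b_{i0}$. Let $\tau_i\in[s,t)$ be her date from Lemma~\ref{lem:fall}(ii), and put $\theta^*_i=\theta_{i\tau_i}$. For all other agents, put $\theta_i^*=\theta_{i0}$. The profile $\theta^*$ is measurable, since each set $\{i:\tau_i=\tau\}$ is defined by countably many inequalities between actions.

For an agent with $x_{is}>x_{it}$, Lemma~\ref{lem:fall}(ii), \eqref{eq:peak} and the monotonicity of her parameter path give
\begin{align*}
x_{is}&\le\max_{u\le\tau_i}r_i(X_u,\theta_{iu})\le r_i(X_s,\theta_i^*)=b_i(x_s,\theta_i^*),\\
x_{it}&\ge\inf_{v>\tau_i}r_i(X_v,\theta_{iv})\ge r_i(X_t,\theta_i^*)=b_i(x_t,\theta_i^*).
\end{align*}
Lemma~\ref{lem:comp} now yields $x_s\le x_t$, contradicting $X_s>X_t$.

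So the aggregate is increasing over time, and therefore so is every target. By Lemma~\ref{lem:fall}, the action of every unpegged agent is increasing. The other actions are constant.
\end{proof}

\subsection{Application to investment with demand spillovers}

A unit mass of firms choose capacity. Firm $i$'s profit is strictly concave in its own capacity, and its marginal profit increases with aggregate capacity $X=\int x_j\,\mathrm dj$ and with its productivity $\theta_i$, in the spirit of Cooper and John (1988). Its target is $r_i(X,\theta_i)$. Suppose that the aggregate reaction has slope below one:
\[
\int\bigl[r_i(X',\theta_i)-r_i(X,\theta_i)\bigr]\mathrm di<X'-X\qquad\text{for all $X<X'$ and all $\theta$.}
\]
Individual firms may react more than one-for-one. Two $J$-equilibria that agree on $J$ must then have the same aggregate, and hence coincide. So the economy is perfectly stable.

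Lumpy investment gives firms a reason to bunch their expansions, and there may be many equilibria that differ in when the bunching occurs. By Theorem~\ref{thm:strong}, none of them has a boom followed by a bust. While productivity is not falling, no firm ever reduces its capacity, and none builds beyond its final frictionless level.

\section{Arbitrary shocks}\label{sec:arb}

Many shocks are temporary or cyclical, and then the response will not be monotone. What remains of the Le Chatelier principle is the claim that frictions do not enlarge swings. Write $D(x)$ for the profile of the agents' largest falls, and $D(\theta)$ for the profile of the largest falls of their parameters, coordinate by coordinate.

\begin{theorem}[Le Chatelier principle for arbitrary shocks]\label{thm:arb}
In a network economy, let $(x_t)$ be any equilibrium path that starts at rest, for any frictions and any parameter path. Then there are a parameter profile $\theta^*$, a $J$-equilibrium $x^+$ at $\theta^*$, and a $J$-equilibrium $x^-$ at $\theta^*-D(\theta)$, both agreeing with $x_0$ on $J$, such that
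\[
D(x)\le x^+-x^- .
\]
\end{theorem}

So one frictionless comparison bounds the falls of all agents at once, whenever those falls occur. Largest rises obey the symmetric bound.

The theorem does not assume perfect stability. If we add it, and the parameter path is increasing, then $D(\theta)=0$, so $x^+=x^-$ and $D(x)=0$. This completes the proof of Theorem~\ref{thm:strong}. When $J=\varnothing$, this step requires only that the frictionless equilibrium be unique at each parameter profile.

\begin{proof}
Let $d=D(x)$, $e=D(\theta)$ and $q_{it}=G_ix_t+\theta_{it}$. For $u\le v$ we have $x_v\ge x_u-d$ and $\theta_v\ge\theta_u-e$, so $q_{iv}\ge q_{iu}-G_id-e_i$. Hence
\[
b_{iu}-b_{iv}\le\phi_i(q_{iu}),\qquad\text{where }\phi_i(q)=f_i(q)-f_i(q-G_id-e_i).
\]
Let $q_i^*$ maximize $\phi_i$ on the closure of the bounded set $\{q_{it}:t\ge0\}$. We may choose $q_i^*$ measurably in $i$.\footnote{By the measurable maximum theorem (Aliprantis and Border, 2006, Theorem~18.19): a function that is measurable in $i$ and continuous in $q$ has a measurable selection of maximizers over any weakly measurable correspondence with nonempty compact values. Our correspondence meets an open set $U$ exactly on $\bigcup_t\{i:q_{it}\in U\}$, so it is weakly measurable.} For $i\notin J$ we have $x_{i0}=b_{i0}$, so Lemma~\ref{lem:fall} gives
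\begin{equation}\label{eq:d}
d_i\le f_i(q_i^*)-f_i(q_i^*-G_id-e_i).
\end{equation}
For $i\in J$, we have $d_i=0$.

Define $x_i^+=f_i(q_i^*)$ for $i\notin J$ and $x_i^+=x_{i0}$ for $i\in J$. Put $\theta_i^*=q_i^*-G_ix^+$. By construction, $x^+$ is a $J$-equilibrium at $\theta^*$.

Let $y=x^+-d$. It agrees with $x_0$ on $J$. For $i\notin J$, \eqref{eq:d} says that
\[
x_i^+\ge y_i\ge f_i(q_i^*-G_id-e_i)=f_i(G_iy+\theta_i^*-e_i).
\]
Thus $y$ takes values in $L$, and $y_i\ge b_i(y,\theta_i^*-e_i)$ off $J$. By $(\ast)$, there is a $J$-equilibrium $x^-\le y$ at $\theta^*-e$ that agrees with $x_0$ on $J$. Then $d=x^+-y\le x^+-x^-$.
\end{proof}

\begin{example}\label{ex:linear}
Let $I$ be finite, and let $i$'s target be the point of $L$ nearest to $(Gx)_i+\theta_i$, where $G$ is a nonnegative matrix with spectral radius below one. Then $0\le x^+-x^-\le G(x^+-x^-)+D(\theta)$, so
\[
D(x)\le(\Id-G)^{-1}D(\theta).
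\]
The frictionless Leontief multiplier bounds fluctuations in every equilibrium, for all frictions.
\end{example}

\subsection{Application to pricing in production networks}

Sticky-price models with input--output linkages are typically log-linearized or solved numerically (e.g.\ Afrouzi and Bhattarai, 2023; Ghassibe and Nakov, 2025). The method above gives exact conclusions about monetary shocks, in the absence of other shocks.

Let $x_i$ be firm $i$'s log price. Policy sets log nominal spending $m_t$. The household has logarithmic utility of consumption and linear disutility of labor, so the log nominal wage is $m_t$ up to a constant. Firms have constant returns to scale and face isoelastic demand, and adjustment costs are paid in labor. Firm $i$'s log marginal cost $c_i(x,m)$ is continuous and increasing, and satisfies
\[
c_i(x+h,m+h)=c_i(x,m)+h\quad\text{and}\quad c_i(x+h,m)\le c_i(x,m)+\beta h
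\]
for scalars $h\ge0$, where $\beta<1$ bounds the cost share of intermediate inputs. Profit is single-peaked in the firm's price, and the target is the point of $L$ nearest to $c_i(x,m)$ plus a constant log markup. The level of demand and the marginal utility of income are endogenous, but they enter~\eqref{eq:obj} only through the weights and costs, which are arbitrary.

Start from a flexible-price equilibrium, and let $d=\sup_iD(x_i)$ and $e=D(m)$. If $d>e$, then for all $u\le v$,
\[
c_i(x_u,m_u)\le c_i(x_v+d,m_v+e)\le c_i(x_v,m_v)+e+\beta(d-e).
\]
Lemma~\ref{lem:fall} then gives $d\le e+\beta(d-e)$, which is impossible. So in every equilibrium, no price ever falls by a larger percentage than the largest fall in nominal spending. In particular, no firm ever cuts its price during a monetary expansion. This holds for any network, any elasticities of substitution between inputs, any size of shock and any monotone menu costs.

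\section{Uncertainty}\label{sec:unc}

Now let parameters, costs and actions be random. Initial actions are deterministic, each agent's parameters stay in a fixed bounded set, and every realized cost function is monotone and vanishes at zero. Agent $i$ discounts geometrically, with factor $\delta_i\in(0,1)$. Her information is a filtration $(\mathcal F_{it})_t$, which may include private signals and sunspots. It need not reveal current parameters or costs.

In an \emph{equilibrium}, each agent's action process maximizes the expectation of~\eqref{eq:obj} among processes adapted to her filtration, taking the process $(x_t)$ as given. I assume that $I$ carries a probability measure $\mu$, that targets are unaffected by the actions of a $\mu$-null set of agents, and that $x_{it}$ and $b_{it}$ are jointly measurable in the agent and the state.\footnote{Only Fubini's theorem is used, so a Fubini extension (Sun, 2006) may replace the product space. This allows costs and signals to be independent across a continuum of agents.}

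Paths need no longer be monotone, since an agent may move in anticipation of a shock and retreat when it fails to arrive. The correspondence principle survives, however.

\begin{theorem}[stochastic correspondence principle]\label{thm:as}
Let the economy be perfectly stable, with regular payoffs. Suppose that $(\theta_t)$ converges almost surely, and that agents eventually learn their past targets: each $b_{it}$ is measurable with respect to $\sigma(\bigcup_v\mathcal F_{iv})$. Then in every equilibrium, almost surely, the action of $\mu$-almost every agent converges.
\end{theorem}

So self-fulfilling fluctuations die out once fundamentals settle, even if costs remain random forever. The proof (appendix~\ref{app:as}) replaces truncation with a deviation that cancels a single upward step. Its gains and losses are both proportional to the size of that step, so unlikely events cannot justify the step, however small it is.

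When shocks recur forever, the question is whether frictions can increase volatility. Call the economy \emph{linear} if there is a common scalar parameter $\theta\in L$ and
\[
F_i(a,x,\theta)=-\bigl(a-b_i(x,\theta)\bigr)^2,\qquad b_i(x,\theta)=(1-\beta_i)\theta+\beta_i\int x\,\mathrm dg_i ,
\]
where $0\le\beta_i\le\beta<1$ and each $g_i$ is a probability measure that is absolutely continuous with respect to $\mu$. With complete information and no costs, every agent would choose $\theta_t$ at date $t$.

\begin{theorem}[stochastic Le Chatelier principle]\label{thm:convex}
Consider a linear economy with a common discount factor $\delta$, in which all agents start at $\theta_0$. For any shock process, information structure and monotone random costs, every equilibrium satisfies
\[
\E\sum_{t=1}^\infty\delta^t\psi(x_{it})\le\E\sum_{t=1}^\infty\delta^t\psi(\theta_t)
\]
for every agent $i$ and every convex $\psi:\R\to\R$ that is minimized at $\theta_0$.
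\end{theorem}

Taking $\psi(a)=(a-\theta_0)^2$ shows that frictions never raise volatility, measured from the starting point. Taking $\psi(a)=\max\{a-c,0\}$ with $c\ge\theta_0$ shows that they never raise the expected excess over a high threshold, and likewise for low thresholds. The deviation used in the proof is of a kind familiar from the theory of completely accretive operators (B\'enilan and Crandall, 1991).

\begin{proof}
For a bounded process $Y$, write $\langle Y\rangle=\E\sum_{t\ge1}\delta^tY_t$. We may assume that $\psi$ has a Lipschitz derivative.\footnote{The convex functions $\psi_n(a)=\min_c\{\psi(c)+n(a-c)^2\}$ have Lipschitz derivatives, are minimized at $\theta_0$, and converge to $\psi$ uniformly on compact sets.} For small $h>0$, the map $\varphi(a)=a-h\psi'(a)$ is a compression. It fixes $\theta_0$, and so maps $L$ into $L$. The plan $(\varphi(x_{it}))_t$ is adapted, and in every state it costs no more than the equilibrium plan. It therefore cannot have a smaller expected flow loss:
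\[
\bigl\langle(x_i-h\psi'(x_i)-b_i)^2\bigr\rangle\ge\bigl\langle(x_i-b_i)^2\bigr\rangle .
\]
Expanding, dividing by $h$ and letting $h\to0$ gives $\langle\psi'(x_i)(b_i-x_i)\rangle\ge0$. By convexity, $\psi(b)\ge\psi(a)+\psi'(a)(b-a)$, so
\begin{equation}\label{eq:cx}
\langle\psi(x_i)\rangle\le\langle\psi(b_i)\rangle .
\end{equation}
Let $V=\sup_j\langle\psi(x_j)\rangle-\langle\psi(\theta)\rangle$, which is finite. By \eqref{eq:cx}, Jensen's inequality and Fubini's theorem, $\langle\psi(x_i)\rangle-\langle\psi(\theta)\rangle\le\beta_iV$ for every $i$. If $V>0$, this gives $V\le\beta V$, a contradiction.
\end{proof}

\begin{remark}
Shocks may also differ across agents. Take $G$ as in Example~\ref{ex:linear}, with payoffs $-(a-(Gx)_i-\theta_i)^2$, a common discount factor, and $x_0=Gx_0+\theta_0$. For $p\ge1$, let $\|x-x_0\|_p$ be the vector with entries $\langle|x_i-x_{i0}|^p\rangle^{1/p}$. The derivation of~\eqref{eq:cx} applies with $(Gx)_i+\theta_i$ in place of $b_i$ and $\psi(a)=|a-x_{i0}|^p$. Minkowski's inequality then gives
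\[
\|x-x_0\|_p\le(\Id-G)^{-1}\|\theta-\theta_0\|_p .
\]
\end{remark}

\section{Necessity of the assumptions}\label{sec:nec}

Return to the deterministic model. Perfect stability cannot be weakened.

\begin{theorem}\label{thm:nec}
For any economy, (a) and (b) are equivalent. For an aggregative or network economy, all three statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The economy is perfectly stable.
\item For all frictions and all convergent parameter paths, every equilibrium path converges.
\item For all frictions and all increasing parameter paths $(\theta_t)_{t\ge0}$, every equilibrium path that starts at rest is increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:corr} and~\ref{thm:strong} show that (a) is sufficient. If (a) fails, then there are distinct $J$-equilibria $x$ and $x'$ at some $\theta$ that agree on $J$. Hold the parameters at $\theta$, forbid agents in $J$ to adjust, and let all others adjust at no cost. Then $x,x',x,x',\dots$ is an equilibrium path that starts at rest. It neither converges nor increases.
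\end{proof}

The converse uses only costs that are zero or prohibitive, which are the frictions considered by Samuelson (1947) and Milgrom and Roberts (1996). So if the principles hold for these simplest frictions, then they hold for all monotone ones.

The conclusion of Theorem~\ref{thm:strong} cannot be strengthened either. Boundary cases aside, it is the only restriction that the model places on finitely many observations.

\begin{proposition}\label{prop:all}
Let $I$ be finite, and let the economy be perfectly stable, with regular payoffs. Let $x_0$ and $\bar x$ be the frictionless equilibria at $\theta_0$ and at $\bar\theta\ge\theta_0$, and let $\theta_t=\bar\theta$ for all $t\ge1$. Then any sequence $x_0\le x_1\le\cdots\le x_T$ with $x_{iT}<\bar x_i$ for all $i$ is the beginning of an equilibrium path, for some monotone costs and some common discount factor.
\end{proposition}

One might hope that Theorem~\ref{thm:strong}, like Theorem~\ref{thm:corr}, holds in every perfectly stable economy. It does not. Anticipation and delay can close a feedback loop whose links are never all active at the same time.

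\begin{example}
Let $L=[0,1]$. Five agents have payoffs $-|a-b_i|$, with targets
\[
b_1=\max\{x_2,\min\{2x_5,1\}\},\quad b_2=x_3,\quad b_3=\min\{x_4,\max\{2x_5-1,0\}\},\quad b_4=x_1,
\]
and $b_5$ equal to the point of $L$ nearest to $\theta_5$. For any pegs, $x_5$ is determined first. If $x_5\ge1/2$, then $b_1=1$, and $x_1,x_4,x_3,x_2$ are determined in turn. If $x_5\le1/2$, then $b_3=0$, and $x_3,x_2,x_1,x_4$ are determined in turn. So the economy is perfectly stable.

Let $\theta_5$ rise permanently from $0$ to $1$ at date $1$. Agents 1 and 2 can adjust only at dates 1 and 2, agents 3 and 4 only at dates 1 and 6, and agent 5 only at date 3. These adjustments are free. Agents 2 and 3 have discount factor $0.9$, and the others $1/3$. The table shows a path, with targets in parentheses.
\[
\begin{array}{c|ccccc}
 & t=0 & t=1 & t=2 & t=3,4,5 & t\ge6\\\hline
x_1 & 0\ (0) & 1\ (1) & 0\ (0) & 0\ (1) & 0\ (1)\\
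x_2 & 0\ (0) & 1\ (1) & 0\ (1) & 0\ (1) & 0\ (0)\\
x_3 & 0\ (0) & 1\ (0) & 1\ (0) & 1\ (1) & 0\ (0)\\
x_4 & 0\ (0) & 1\ (1) & 1\ (0) & 1\ (0) & 0\ (0)\\
x_5 & 0\ (0) & 0\ (1) & 0\ (1) & 1\ (1) & 1\ (1)
\end{array}
\]
At each opportunity, an agent optimally picks whichever target carries more discounted weight until her next opportunity. The cases to check are agent 1 at date 2 and agent 4 at date 1, where $1>\sum_{n\ge1}3^{-n}$; agent 2 at date 2, where $0.9^4>1/2$; and agent 3 at date 1, where $0.9^2+0.9^3+0.9^4>1.9$. So this is an equilibrium path, and four of the actions rise and then fall.
\end{example}

For general patterns of interaction, therefore, the wedges in Example~\ref{ex:wedge} cannot simply be omitted when checking perfect stability. The last example shows why agents must take the behavior of others as given.

\begin{example}\label{ex:commit}
Let $L=[0,1]$, $F_1=-a^2+x_2$ and $F_2=-(a-x_1)^2$. This network economy is perfectly stable, with frictionless equilibrium $(0,0)$. Agent 1 can adjust only at date 1, at no cost, and has discount factor $\delta$. Agent 2 can always adjust at no cost. If actions are observed, then in any subgame-perfect equilibrium agent 2 copies agent 1 from date 2 on. Agent 1 thus maximizes $-a^2+\delta a$ and chooses $\delta/2>0$. The economy leaves its frictionless equilibrium without any shock, because the adjustment cost serves as a commitment device, as in Fudenberg and Tirole (1984).
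\end{example}

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Extension: random adjustment opportunities}\label{app:calvo}

Suppose that an agent can adjust at no cost at date $t$ with probability $\lambda_t$, independently across dates, and otherwise cannot adjust. She does not foresee her opportunities. In a large economy, we index agents by their type and their realized opportunities, so that the path of profiles is deterministic. Write $F_t$ for the agent's date-$t$ flow payoff, assumed strictly concave, and $b_t$ for its peak.

Given an opportunity at date $t$, she chooses the maximizer $\rho_t$ of
\[
W_t=\sum_{v\ge t}\delta_v\prod_{u=t+1}^v(1-\lambda_u)\,F_v=\delta_tF_t+(1-\lambda_{t+1})W_{t+1}.
\]
The first expression shows that $W_t$ is continuous and strictly concave, and that $\inf_{v\ge t}b_v\le\rho_t\le\sup_{v\ge t}b_v$. The second shows that $\rho_t\le\max\{b_t,\rho_{t+1}\}$.

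For $t>\tau$, the realized action $a_t$ is either $a_\tau$ or $\rho_v$ for some $v>\tau$. This gives Lemma~\ref{lem:fall}(i), and with it the second inequality in (ii). For the first, note that $a_{\tau+1}<a_\tau$ implies $a_{\tau+1}=\rho_{\tau+1}$. Either $a_\tau=a_0=b_0$, or for some $u\le\tau$ we have
\[
a_\tau=\rho_u\le\max\{b_u,\dots,b_\tau,\rho_{\tau+1}\}.
\]
Since $\rho_{\tau+1}<a_\tau$, it follows in both cases that $a_\tau\le\max_{0\le u\le\tau}b_u$. \qed

\subsection{Proof of Proposition~\ref{prop:exist}}

The argument follows the distributional approach of Mas-Colell (1984). The set $K$ of sequences in $L$ is compact and metrizable in the product topology. Let $\nu=(\nu_1,\dots,\nu_N)$ list a Borel probability measure on $K$ for each type. Type $n$'s payoff from the path $a$ is $U_n(a,\nu)=\Pi_n(a,\nu)-\Gamma_n(a)$, where the discounted flow payoff $\Pi_n$ is continuous and the discounted cost $\Gamma_n\ge0$ is lower semicontinuous and not identically infinite. So the set $B_n(\nu)$ of optimal paths is nonempty and compact.

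Let $\nu^m\to\nu$, and let $\sigma^m\to\sigma$ be probability measures with $\sigma^m$ concentrated on $B_n(\nu^m)$. For any $a'\in K$,
\[
\int U_n(a,\nu)\,\sigma(\mathrm da)\ge\limsup_m\int U_n(a,\nu^m)\,\sigma^m(\mathrm da)\ge\lim_mU_n(a',\nu^m)=U_n(a',\nu).
\]
So $\sigma$ is concentrated on $B_n(\nu)$. Thus the correspondence that sends $\nu$ to the lists of measures concentrated on $B_1(\nu),\dots,B_N(\nu)$ has a closed graph and nonempty convex values. Its domain is a compact convex subset of a locally convex Hausdorff space, so it has a fixed point $\nu$ (Glicksberg, 1952). Assign paths to the agents of type $n$ by a measurable map $[0,1]\to B_n(\nu)$ with law $\nu_n$. The result is an equilibrium path. \qed

\subsection{Proof of Corollary~\ref{cor:limit}}

By Theorem~\ref{thm:corr}(a), $x_t$ converges to some $x_\infty$, so $b_{it}\to b_i(x_\infty,\theta_{i\infty})$. Suppose that $x_{i\infty}<b_i(x_\infty,\theta_{i\infty})-2\gamma$ for some $i$ and $\gamma>0$. Take $\kappa$ from the definition of regularity, and choose $h\in(0,\gamma)$ with $C_i(2h)<\kappa h$. For $t$ large, $|x_{it}-x_{i,t-1}|\le h$ and $x_{iv}+h\le b_{iv}-\gamma$ for all $v\ge t$.

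Raise the agent's action by $h$ at all dates $v\ge t$. The new actions lie in $L$, and the discounted flow payoff rises by at least $\delta_{it}\kappa h$. Only the date-$t$ adjustment changes. It now lies in $[0,2h]$, so the discounted cost rises by at most $\delta_{it}C_i(2h)$. This contradicts optimality. The case $x_{i\infty}>b_i(x_\infty,\theta_{i\infty})$ is symmetric. \qed

\subsection{Proof of Theorem~\ref{thm:as}}\label{app:as}

Fix an agent, drop her index, and write $a_t$ for her action. We first show that almost surely,
\begin{equation}\label{eq:as}
\text{$(a_t)$ converges, or }\ \liminf b_t\le\liminf a_t\le\limsup a_t\le\limsup b_t .
\end{equation}

Fix rational numbers $c$ and $\gamma>0$, and take $M$ and $\kappa$ from the definition of regularity. Choose $\eta>0$ so that $\kappa(1-\eta)>M\eta/(1-\delta)$. Let $Y_t$ be the indicator of $\{\sup_{v\ge t}b_v>c-\gamma\}$, and let $p_t=\E[Y_t\mid\mathcal F_t]$. Consider the event
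\[
E_t=\{p_t\le\eta\ \text{ and }\ a_t>\max\{a_{t-1},c\}\}\in\mathcal F_t .
\]
On $E_t$, put $\ell=\max\{a_{t-1},c\}$ and $h=a_t-\ell>0$, and define
\[
\varphi(a)=a-\min\bigl\{\max\{a-\ell,0\},\,h\bigr\}.
\]
This is a compression that fixes $a_{t-1}$. It lowers $a_t$ by exactly $h$, lowers no action by more than $h$, and never lowers an action to a point below $\ell$.

Let the agent deviate on $E_t$ by choosing $\varphi(a_v)$ at all dates $v\ge t$. The deviation is adapted, stays in $L$, and raises no cost. If $Y_t=0$, all changes occur at least $\gamma$ to the right of the target, so the flow payoff rises by at least $\kappa h$ at date $t$ and does not fall later. If $Y_t=1$, it falls by at most $Mh$ at each date. In date-$t$ units, the expected gain is therefore at least
\[
\E\Bigl[\mathbf 1_{E_t}\,h\Bigl(\kappa(1-p_t)-\frac{Mp_t}{1-\delta}\Bigr)\Bigr].
\]
The integrand is strictly positive on $E_t$. By optimality, $E_t$ has probability zero.

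The sequence $(Y_t)$ is decreasing. So for fixed $s$ and all $t\ge s$ we have $p_t\le\E[Y_s\mid\mathcal F_t]$. The right side tends almost surely to $Y_s$ by L\'evy's zero--one law, because the agent eventually learns her targets. Hence $p_t\to0$ almost surely on $\{\limsup b_t<c-\gamma\}$. As every $E_t$ is null, the sequence $\max\{a_t,c\}$ is almost surely eventually decreasing on this event.

Discard the exceptional sets for all rational $c$ and $\gamma$. If $\limsup a_t>\limsup b_t$, choose them so that $\limsup b_t<c-\gamma<c<\limsup a_t$. Then $\max\{a_t,c\}$ converges to a limit above $c$, so $(a_t)$ converges. The lower limits are handled symmetrically, which proves~\eqref{eq:as}.

By Fubini's theorem, in almost every state, \eqref{eq:as} holds for all agents outside a $\mu$-null set $Z$. Fix such a state in which $\theta_t\to\theta_\infty$. Let $z=\limsup x_t$, and let $y$ equal $\liminf x_t$ off $Z$ and $z$ on $Z$. Targets are unaffected by $Z$. So \eqref{eq:as}, \eqref{eq:limsup} and its counterpart for lower limits give $z_i\le b_i(z,\theta_{i\infty})$ and $y_i\ge b_i(y,\theta_{i\infty})$ whenever $z_i>y_i$. By Lemma~\ref{lem:comp}, $z\le y$. Hence the action of every agent outside $Z$ converges. \qed

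\subsection{Proof of Proposition~\ref{prop:all}}

For $\gamma>0$, Brouwer's theorem provides a profile $w^\gamma\in L^I$ with
\[
w_i^\gamma=\max\{x_{i0},\,b_i(w^\gamma,\bar\theta_i)-\gamma\}\quad\text{for all }i .
\]
Any limit point $w$ as $\gamma\to0$ satisfies $w\ge x_0$, hence $b_i(w,\bar\theta_i)\ge x_{i0}$, and hence $w_i=b_i(w,\bar\theta_i)$ for all $i$. So $w^\gamma\to\bar x$ by perfect stability. Fix $\gamma$ so small that $w_i^\gamma>x_{iT}\ge x_{i0}$ for all $i$. Then $w_i^\gamma=b_i(w^\gamma,\bar\theta_i)-\gamma$.

Set $x_t=w^\gamma$ for $t>T$. Let $C_{it}$ be zero on $[0,x_{it}-x_{i,t-1}]$ and infinite elsewhere; these costs are monotone. Along any plan $(a_t)$ with finite cost, the shortfall $x_{it}-a_t$ is nonnegative and increasing, and equals a constant $h$ from date $T+1$ on. With weights $\delta^{t-1}$, such a plan gains at most $MhT$ during the first $T$ periods, and loses at least $\kappa h\delta^T/(1-\delta)$ afterwards. For $\delta$ near one, no agent gains by deviating. \qed

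\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Acemoglu, D., Ozdaglar, A., and Tahbaz-Salehi, A. (2016). Networks, shocks, and systemic risk. In \emph{The Oxford Handbook of the Economics of Networks}. Oxford University Press.
\item Adlakha, S., and Johari, R. (2013). Mean field equilibrium in dynamic games with strategic complementarities. \emph{Operations Research}, 61(4).
\item Afrouzi, H., and Bhattarai, S. (2023). Inflation and GDP dynamics in production networks: A sufficient statistics approach. NBER Working Paper 31218.
\item Alexandrov, A., and Bedre-Defolie, \"O. (2017). LeChatelier--Samuelson principle in games and pass-through of shocks. \emph{Journal of Economic Theory}, 168.
\item Aliprantis, C. D., and Border, K. C. (2006). \emph{Infinite Dimensional Analysis} (3rd ed.). Springer.
\item Alvarez, F., Lippi, F., and Souganidis, P. (2023). Price setting with strategic complementarities as a mean field game. \emph{Econometrica}, 91(6), 2005--2039.
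\item Ball, L., and Romer, D. (1991). Sticky prices as coordination failure. \emph{American Economic Review}, 81(3).
\item B\'enilan, P., and Crandall, M. G. (1991). Completely accretive operators. In \emph{Semigroup Theory and Evolution Equations}. Dekker.
\item Calvo, G. A. (1983). Staggered prices in a utility-maximizing framework. \emph{Journal of Monetary Economics}, 12(3).
\item Cooper, R., and John, A. (1988). Coordinating coordination failures in Keynesian models. \emph{Quarterly Journal of Economics}, 103(3).
\item Dekel, E., Quah, J. K.-H., and Sinander, L. (2025). Comparative statics with adjustment costs and the Le Chatelier principle. \emph{Econometrica}, 93(2), 661--694.
\item Dianetti, J., Ferrari, G., Fischer, M., and Nendel, M. (2023). A unifying framework for submodular mean field games. \emph{Mathematics of Operations Research}, 48(3).
\item Echenique, F. (2002). Comparative statics by adaptive dynamics and the correspondence principle. \emph{Econometrica}, 70(2).
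\item Fudenberg, D., and Tirole, J. (1984). The fat-cat effect, the puppy-dog ploy, and the lean and hungry look. \emph{American Economic Review}, 74(2).
\item Gale, D., and Nikaido, H. (1965). The Jacobian matrix and global univalence of mappings. \emph{Mathematische Annalen}, 159.
\item Ghassibe, M., and Nakov, A. (2025). Business cycles with pricing cascades. Working paper.
\item Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society}, 3(1).
\item Hicks, J. R. (1939). \emph{Value and Capital}. Clarendon Press.
\item Mas-Colell, A. (1984). On a theorem of Schmeidler. \emph{Journal of Mathematical Economics}, 13(3).
\item Metzler, L. A. (1945). Stability of multiple markets: The Hicks conditions. \emph{Econometrica}, 13(4).
\item Milgrom, P. (2006). Multipliers and the LeChatelier principle. In \emph{Samuelsonian Economics and the Twenty-First Century}. Oxford University Press.
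\item Milgrom, P., and Roberts, J. (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58(6).
\item Milgrom, P., and Roberts, J. (1996). The LeChatelier principle. \emph{American Economic Review}, 86(1).
\item Milgrom, P., and Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica}, 62(1).
\item Oyama, D., Takahashi, S., and Hofbauer, J. (2008). Monotone methods for equilibrium selection under perfect foresight dynamics. \emph{Theoretical Economics}, 3(2).
\item Rheinboldt, W. C. (1970). On $M$-functions and their application to nonlinear Gauss--Seidel iterations and to network flows. \emph{Journal of Mathematical Analysis and Applications}, 32(2).
\item Samuelson, P. A. (1947). \emph{Foundations of Economic Analysis}. Harvard University Press.
\item Samuelson, P. A. (1960). An extension of the LeChatelier principle. \emph{Econometrica}, 28(2).
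\item Sun, Y. (2006). The exact law of large numbers via Fubini extension and characterization of insurable risks. \emph{Journal of Economic Theory}, 126(1).
\item Topkis, D. M. (1979). Equilibrium points in nonzero-sum $n$-person submodular games. \emph{SIAM Journal on Control and Optimization}, 17(6).
\end{list}
\endgroup

\end{document}
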